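\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pt}{\widetilde{\wp}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gs}{G^{\mathrm{ss}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
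\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{An Optimal Toricness Bound for Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete spherical variety \(X\) is toric exactly when the invariant \(\pt(X)\) of its spherical skeleton vanishes. We make this criterion quantitative. For every sufficiently large \(k\), we determine the largest embedding codimension of the Cox ring of a complete spherical variety with \(\pt(X)<k+1\). It is asymptotic to \(2^k\), and it is attained by a wonderful variety. We also show that the denominator of \(\pt(X)\) is at most \(2^{\lfloor\pt(X)\rfloor}\).
\end{abstract}

\maketitle

\section{Introduction}

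All varieties in this paper are complex.

Let \(G\) be a connected reductive group with Borel subgroup \(B\). A normal \(G\)-variety \(X\) is \emph{spherical} if it has a dense \(B\)-orbit. Write \(\Delta\) for its set of \(B\)-invariant prime divisors, \(\rho(D)\) for the valuation vector of \(D\in\Delta\), \(\Sigma\) for its spherical roots, and \(\sum m_DD\) for Brion's anticanonical divisor. Gagliardi and Hofscheier \cite{GH15} attached a linear program to these data. In the normalisation of \cite{GHP26} it reads
\[
\pt(X)\coloneqq\dim X-\rk X-\sup_\vartheta\sum_{D\in\Delta}\bigl(m_D-1+\langle\rho(D),\vartheta\rangle\bigr),
\]
where \(\vartheta\in\cone(\Sigma)\) is subject to \(m_D+\langle\rho(D),\vartheta\rangle\ge0\) for all \(D\). Gagliardi, Hofscheier and Pearson \cite[Theorem~1.3]{GHP26} proved that a complete spherical variety has \(\pt(X)\ge0\), and that equality characterises toric varieties.

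This paper concerns the positive values of \(\pt\). We answer two questions:
\begin{enumerate}
\item how far from toric \(X\) can be when \(\pt(X)\) is given (Theorem~\ref{main}),
\item how fast the number of values of \(\pt\) grows (Theorem~\ref{values}).
\end{enumerate}

\subsection{Main theorem}

Let \(c(X)\) be the minimal number of generators of the Cox ring of \(X\), minus its dimension. Then \(c(X)=0\) if and only if \(X\) is toric \cite[Section~6]{GH15}. If \(X\) is projective, minimal generators embed it into a toric variety with codimension \(c(X)\) \cite[Section~3.2.5]{ADHL}.

For a semisimple group \(G\) we have \(c(G/B)=\sum_\omega\dim V(\omega)-\dim B\), where \(\omega\) runs over the fundamental weights. Put
\[
\varphi(k)\coloneqq\max\{c(G/B)\mid G\text{ semisimple},\ \dim G/B=k\}.
\]
The simple factors of such a group have rank \(O(\sqrt k)\), so \(\varphi(k)\le2^{O(\sqrt k)}\).

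\begin{thm}\label{main}
There is an absolute constant \(k_0\) with the following property. If \(k\ge k_0\) is an integer and \(X\) is a complete spherical variety with \(\pt(X)<k+1\), then
\[
c(X)\le2^k-1+\varphi(k).
\]
For every \(k\ge2\), equality holds for some smooth projective spherical variety with \(\pt(X)=k\).
\end{thm}

The bound is independent of \(G\), of the dimension, and of the Picard number. In particular there is an absolute constant \(C\) such that every complete spherical variety satisfies
\[
\pt(X)\ge\log_2\bigl(1+c(X)\bigr)-C,
\]
and \(C\) may be replaced by \(o(1)\) as \(c(X)\to\infty\). We have not computed \(k_0\), and we do not know whether the exact bound also holds for all small \(k\).

\begin{thm}\label{values}
For a complete spherical variety \(X\), the denominator of \(\pt(X)\) is at most \(2^{\lfloor\pt(X)\rfloor}\). As \(X\) varies, the number of values of \(\pt(X)\) in \([0,t]\) is \(2^{\Theta(t)}\), and the values below \(3\) are exactly \(0,1,\frac32,2,\frac52,\frac83\).
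\end{thm}

We mention the closest earlier results. The non-negativity of \(\pt\) was obtained in \cite{GHP25,GHP26} by comparison with the absolute complexity of Brown, McKernan, Svaldi and Zong \cite{BMSZ}. The two invariants agree for spherical varieties of Fano type (Remark~\ref{complexity}). In 2025, Enwright, Li and Y\'a\~nez \cite{ELY} showed that complexity below \(2\) forces the Cox ring to be a hypersurface, and that the absolute complexity has no value between \(1\) and \(\frac32\). In 2026, Moraga \cite{Moraga} proved that the absolute complexities of Fano type varieties form a locally finite set, which grows at least doubly exponentially. Theorem~\ref{values} shows that the growth is singly exponential for spherical varieties.

Cox rings of spherical varieties were described by Brion \cite{Brion07} and Gagliardi \cite{Gagliardi}. Their generating sets need not be minimal. Deciding which generators are redundant is a question about multiplication of sections, of the kind studied in \cite{BGM}.

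\subsection{Technique of the proof}

In Section~\ref{sec:background} we express \(\pt\) on the Cox ring. In Section~\ref{sec:jacobian} we construct a \(B\)-stable space of algebraically independent generators whose Jacobian is a monomial of weighted degree \(\pt(X)\). This controls the denominator of \(\pt(X)\), and shows that few irreducible modules of generators are missing from that space.

The size of these modules depends on \emph{stars}, which are colors moved by at least nine simple roots. In Section~\ref{sec:nostars} we show that \(c(X)\) is subexponential in \(\pt(X)\) when there are no stars. In Section~\ref{sec:stars} we remove the stars one at a time, which proves the inequality in Theorem~\ref{main}. The examples in Section~\ref{sec:examples} complete the proofs of both theorems.

\section{The \texorpdfstring{\(\pt\)}{p-tilde} function on the Cox ring}\label{sec:background}

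Our general reference is \cite{Timashev}. We may assume that \(G\) is the product of a torus and a simply connected semisimple group \(\Gs\). Let \(U\) be the unipotent radical of \(B\).

\begin{defin}
A \emph{Cox cone} is an affine spherical variety \(Z=\Spec R\) such that:
\begin{enumerate}[label=(C\arabic*)]
\item \(R^U\) is a polynomial ring in \(B\)-eigenvectors \(f_D\), indexed by a set \(\Delta\);
\item \(\divv(\prod f_D)\) is reduced, and each \(\divv(f_D)\) is either prime or the sum of the two colors moved by one simple root;
\item a central one-parameter subgroup of \(G\) gives every \(f_D\) positive degree.
\end{enumerate}
\end{defin}

Write \(N=\dim Z\). We regard \(\Delta\) as the standard basis of \(\QQ^\Delta\), put \(|a|=\sum a_D\), and identify \(a\in\ZZ^\Delta\) with the weight of \(f^a=\prod f_D^{a_D}\). Equalities between eigenvectors are meant up to non-zero scalars. We have \(R=\bigoplus_{a\in\NN^\Delta}V(a)\), where \(V(a)\) is the simple module generated by \(f^a\). Let \(P_a\) be the stabiliser of \(\CC f^a\), and put \(V_D=V(D)\) and \(W_\Phi=\bigoplus_{D\in\Phi}V_D\) for \(\Phi\subseteq\Delta\).

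Let \(\mm=\bigoplus_{a\ne0}V(a)\), and call \(D\) a \emph{generator} if \(f_D\notin\mm^2\). Then
\[
c(Z)\coloneqq\dim\mm/\mm^2-N=\sum_{D\text{ generator}}\dim V_D-N.
\]

Let \(\Sigma\subseteq\ZZ^\Delta\) be the set of spherical roots of \(Z\), and \(\T=\cone(\Sigma)\). The \(G\)-invariant valuations are the linear forms which are non-positive on \(\T\). If \(V(a)\subseteq V(b)V(b')\), then \(b+b'-a\in\T\). A simple root \(\alpha\) \emph{moves} \(D\) if \(\langle D,\alpha^\vee\rangle>0\). We use the following consequences of Luna's axioms and the table of spherical roots \cite[Section~30]{Timashev}.
\begin{enumerate}[label=(L\arabic*)]
\item We have \(\sum_D\langle D,\alpha^\vee\rangle\le2\), with equality if and only if \(\alpha\in\T\).
\item Suppose that \(\alpha\) moves two elements \(D\neq D'\). Then \(\alpha\in\Sigma\), and its only positive coordinates are \(\alpha_D=\alpha_{D'}=1\). Every simple root moving \(D\) moves two elements, and all other \(\gamma\in\Sigma\) have \(\gamma_D\le0\). This applies to any \(D\) moved by three or more simple roots.
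\item Spherical roots are linearly independent non-negative combinations of simple roots, with pairwise non-positive scalar products. Each pairs negatively with at most six simple coroots.
\item If \(\gamma\in\Sigma\) is supported in a diagram of type \(A\), and \(\beta\) is a simple root in its support with \(\langle\gamma,\beta^\vee\rangle\le0\), then \(\beta\) moves no element of \(\Delta\).
\end{enumerate}

By \cite[Section~4]{Brion97} there is a \(B\)-semi-invariant top form \(\Omega_0\), dual to a wedge of vector fields from \(\mathfrak b\), with a simple pole along every \(G\)-invariant divisor over \(Z\). Its weight is \(-\kappa\), where \(\kappa\) is the sum of the roots of the unipotent radical of \(\bigcap_DP_D\). Its divisor on \(Z\) is \(-\divv(f^m)\). Here \(m_D=\langle\kappa,\alpha^\vee\rangle\) if \(D\) is moved by some \(\alpha\notin\T\), and \(m_D=1\) otherwise. A simple root \(\alpha\in\T\) has \(\langle\kappa,\alpha^\vee\rangle=2\). Thus \(\Omega\coloneqq f^m\Omega_0\) generates the canonical sheaf. Define
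\begin{equation}\label{LP}
\pt(Z)\coloneqq N-\max\{|d|\mid d\in m+\T,\ d\ge0\}=N-\min_{v\in\mathcal P}v(m),
\end{equation}
where \(\mathcal P\) is the set of invariant valuations with \(v(D)\ge1\) for all \(D\). The second equality is linear programming duality.

Let \(X\) be a complete spherical variety. By \cite[Section~2]{Gagliardi}, the spectrum \(Z\) of its Cox ring satisfies (C1) and (C2) for a central extension of \(G\), with the same \(\Delta\) and \(m\). Its cone \(\T\) is the image of that of \(X\) under \(\vartheta\mapsto(\langle\rho(D),\vartheta\rangle)_D\). Completeness gives a positive linear relation among the \(\rho(D)\), hence (C3). As \(N=\dim X+|\Delta|-\rk X\), we get \(\pt(Z)=\pt(X)\) and \(c(Z)=c(X)\). From now on \(Z\) is any Cox cone and \(\pt=\pt(Z)\).

\begin{rem}\label{complexity}
An invariant valuation \(v\) has log discrepancy \(v(m)\), so \(\pt=N-\lct(\mm)\). By \cite[Lemma~4.4]{Moraga}, this is the absolute complexity when \(X\) is of Fano type. We do not use this below.
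\end{rem}

The next lemma is standard, and needs only (C1).

\begin{lemma}\label{products}
For \(a,b\in\QQ^\Delta_{\ge0}\), we have \(b-a\in\T\) if and only if \(V(ja)\subseteq\prod_DV_D^{jb_D}\) for some \(j>0\).
\end{lemma}

\begin{proof}
Only the forward implication needs proof, and we may take \(a,b\) integral. Choose an equivariant normal completion of the open orbit on which \(V=\prod V_D^{b_D}\) generates an invertible sheaf. Then \(f^a\) is a section of this sheaf, as \(w(a)\ge w(b)\) for every invariant valuation \(w\). The section ring is finite over \(\bigoplus_jV^j\), and finiteness passes to \(U\)-invariants. So \(f^a\) satisfies an integral equation whose \(j\)th coefficient lies in \((V^j)^U\) and has weight \(ja\). One of these coefficients is non-zero.
\end{proof}

For \(\Sigma'\subseteq\Sigma\), call \(b\ge0\) \emph{\(\Sigma'\)-maximal} if no non-zero \(\sigma\in\cone(\Sigma')\) has \(b+\sigma\ge0\). Each \(D\) in the support of such a \(b\) is again \(\Sigma'\)-maximal. By (C3), for every \(a\ge0\) the set \(a+\cone(\Sigma')\) contains a \(\Sigma'\)-maximal element.

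\begin{defin}
A \emph{basis} is a pair \(\Delta_1\subseteq\Delta\), \(\Sigma_1\subseteq\Sigma\) such that:
\begin{itemize}
\item \(\Delta_1\cup\Sigma_1\) is a basis of \(\QQ^\Delta\);
\item the linear form \(v\) which is \(1\) on \(\Delta_1\) and \(0\) on \(\Sigma_1\) lies in \(\mathcal P\);
\item \(\cone(\Delta_1\cup-\Sigma_1)\cap\QQ^\Delta_{\ge0}\) has full dimension.
\end{itemize}
It is \emph{adapted to \(a\)} if this cone contains \(a\), and \emph{optimal} if it is adapted to \(m\).
\end{defin}

By linear programming, the cones of the pairs with the first two properties cover \(\QQ^\Delta_{\ge0}\). Those of full dimension still cover it, so every \(a\ge0\) has an adapted basis. The elements of \(\Delta_1\) are generators, because \(v\ge2\) on \(\mm^2\). An optimal basis determines \(d\in m+\cone(\Sigma_1)\) which is non-negative, is supported on \(\Delta_1\), and has \(|d|=v(m)=N-\pt\). Put \(d(\Phi)=\sum_{D\in\Phi}d_D\).

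Given a basis, let \(R_0\) be the associated graded ring of \(R\) for an invariant valuation which vanishes on \(\Sigma_1\) and is negative on \(\Sigma\setminus\Sigma_1\). It is the module \(R\), in which a product \(V(b)V(b')\) retains only the \(V(a)\) with \(b+b'-a\in\cone(\Sigma_1)\). It is graded by \(\QQ^\Delta/\QQ\Sigma_1\). Since \(R_0^U=R^U\), the variety \(Z_0=\Spec R_0\) is spherical. Let \(\td(\Phi)\) be the transcendence degree of \(\CC[W_\Phi]\subseteq R_0\). By Lemma~\ref{products}, the \(f^a\) with \(a\) in a cone of full dimension are algebraic over \(\CC[W_{\Delta_1}]\). Hence so are all \(f_D\) and their translates, and \(\td(\Delta_1)=N\).

\begin{lemma}\label{thresholds}
For an optimal basis, \(Z_0\) is Gorenstein and klt, and:
\begin{enumerate}
\item \(d(\Phi)\le\lct(W_\Phi R_0)\le\operatorname{ht}(W_\Phi R_0)\le\td(\Phi)\) for all \(\Phi\subseteq\Delta\);
\item if \(b\) is \(\Sigma_1\)-maximal with support \(\Phi\), then \(|\Phi|+\dim G/P_b\le\pt+d(\Phi)\).
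\end{enumerate}
\end{lemma}

\begin{proof}
The Cohen--Macaulay domains \(R\) and \(R_0\) have the same Hilbert series for the central torus. By Stanley's criterion \cite[Theorem~4.4]{Stanley}, \(R_0\) is Gorenstein, and its canonical generator has the weight of \(\Omega\). As \(\kappa\) is unchanged, an invariant valuation \(w\ge0\) of \(Z_0\) has log discrepancy \(w(m)\). Moreover \(w(m)\ge w(d)\ge d(\Phi)\min_{D\in\Phi}w(D)\). An equivariant log resolution now gives the klt property and the first inequality. The other two hold in general.

In (2), the projection of \(\cone(\Sigma_1)\) to \(\QQ^{\Delta\setminus\Phi}\) meets the non-negative orthant only in \(0\). By separation, some invariant valuation of \(Z_0\) vanishes on \(\Phi\) and is positive on \(\Delta\setminus\Phi\). Its centre has weight monoid \(\NN^\Phi\), hence dimension \(|\Phi|+\dim G/P_b\), and \(W_{\Delta\setminus\Phi}\) vanishes on it. Apply (1) to \(\Delta\setminus\Phi\).
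\end{proof}

\section{Jacobians and \texorpdfstring{\(\pt\)}{p-tilde}}\label{sec:jacobian}

Fix a basis and an ordering of \(\Delta_1\). For a \(B\)-stable subspace \(J\) of a \(G\)-module, let \(\wt J\) be the \(\Gs\)-weight of its top exterior power. This weight is dominant. For a point \(z\) of \(Z\) or \(Z_0\), let \(z_D\in V_D^*\) be evaluation at \(z\).

\begin{prop}\label{J}
There are \(B\)-stable subspaces \(J_D\subseteq V_D\), for \(D\in\Delta_1\), with the following properties.
\begin{enumerate}
\item The space \(J_D\) depends only on \(D\) and the set \(\Phi\) of its predecessors. It is spanned by a transcendence basis of \(\CC[W_\Phi,V_D]\) over \(\CC[W_\Phi]\) in \(R_0\). If \(\Phi=\emptyset\), then \(J_D\supseteq\mathfrak gf_D\).
\item Let \(y_1,\dots,y_N\) be a basis of \(J\coloneqq\bigoplus J_D\), and \(dy=dy_1\wedge\dots\wedge dy_N\). Then \(dy=f^\mu\Omega\) on \(Z\), where \(\mu\in\NN^\Delta\) restricts to \(\sum\wt J_D\) on \(\Gs\), and
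\begin{equation}\label{degree}
\mu+m\equiv\sum_{D\in\Delta_1}(\dim J_D)D\pmod{\QQ\Sigma_1}.
\end{equation}
\item We have \(|\mu|\le v(\mu)\le\pt\), and \(v(\mu)=\pt\) if the basis is optimal.
\end{enumerate}
\end{prop}

\begin{proof}
For \(z\) in the open orbit of \(Z_0\), put \(K_z=\{h\in V_D\mid d_zh\in d_zW_\Phi\}\). The closure of the set of pairs \(([z_D],K_z)\) is a projective \(G\)-variety. So it contains a point \(([\phi],K)\) fixed by the opposite Borel subgroup. Let \(J_D\) be the orthogonal complement of \(K\) for a Hermitian form invariant under the standard compact form of \(G\). It is \(B\)-stable, and it is complementary to the general \(K_z\). If \(\Phi=\emptyset\), then \(K_z\) annihilates \(\mathfrak gz_D\), so \(K\) annihilates \(\mathfrak g\phi\). As \(\phi\) is the scalar product with \(f_D\), this proves (1).

The function \(dy/\Omega\) is a non-zero \(B\)-eigenvector in \(R\), hence a monomial \(f^\mu\) of the stated weight. Choose each \(y_i\) in some \(J_D\), and let \(w\ne0\) be any of the valuations defining \(R_0\). The initial forms of the \(y_i\) are algebraically independent, so \(dy/y_1\cdots y_N\) has a simple pole along the divisor of \(w\). So does \(\Omega_0\), whence \(w(\mu+m)=\sum w(y_i)\). These \(w\) span the annihilator of \(\Sigma_1\), which gives \eqref{degree}. Thus \(v(\mu)=N-v(m)\), and (3) follows from \eqref{LP}.
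\end{proof}

The map \(\pi\colon Z\to J^*\) is dominant, generically finite and \(B\)-equivariant, so \(J^*\) has an open \(B\)-orbit. Let \(g_i\) be the irreducible \(B\)-eigenvectors of the polynomial ring \(\CC[J]\), and write \(g_i=f^{a_i}\) in \(R\). Let \(\mathbf a\) be the matrix with rows \(a_i\), and let \(F\) be the support of \(\mu\).

\begin{prop}\label{matrix}
\leavevmode
\begin{enumerate}
\item The matrix \(\mathbf a\) is square and invertible. Each \(g_i\) is homogeneous in every \(J_D\), with multidegree congruent to \(a_i\) modulo \(\QQ\Sigma_1\). In particular \(v(a_i)=\deg g_i\).
\item The columns indexed by \(\Delta\setminus F\) are unit vectors. Hence the rows supported on \(F\) form a basis of \(\QQ^F\).
\item For \(E\in F\), the sum \(s_E\) of the column \(E\) is at most \(2\mu_E\).
\end{enumerate}
\end{prop}

\begin{proof}
The \(a_i\) are independent because there is an open orbit. They span \(\QQ^\Delta\) because the norm of each \(f_D\) is a \(B\)-eigenvector in \(\CC(J)\). Scaling the \(J_D\) commutes with \(B\), so \(g_i\) is multihomogeneous. It is non-zero in \(R_0\), which gives the congruence. If \(D\notin F\), then \(\pi\) is generically \'etale along \(\divv(f_D)\), which gives (2).

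For \(\xi\in\bigwedge^N\mathfrak b\), the polynomial \(\xi(dy)=f^\mu\xi(\Omega)\) on \(J^*\) vanishes outside the open orbit, so it is divisible by \(\prod g_i\). Hence \(s_E\le\mu_E+o\), where \(o\) is the least order of a function \(\xi(\Omega)\) along a component of \(\divv(f_E)\). We have \(o\le m_E\), which settles the case \(m_E=1\).

Otherwise \(E\) is moved by some \(\alpha\notin\T\), and \(\divv(f_E)\) meets the open orbit \(P_\alpha/H\) of the minimal parabolic subgroup \(P_\alpha\). Pulled back to \(P_\alpha\), the cokernel of \(\mathfrak b\to T_{P_\alpha/H}\) agrees with that of \(\mathfrak h\to T_{B\backslash P_\alpha}\). A non-zero vector field on \(\PP^1\) vanishes to order at most \(2\), so \(o\le2\). This settles the case \(\mu_E\ge2\).

It remains to treat \(\mu_E=\langle\mu,\alpha^\vee\rangle=1\). Then \(P_\alpha\cdot J\) is a line in the Grassmannian, so \(J=J_0\oplus\CC h\) with \(J_0\) stable under \(P_\alpha\). The map \(Z\to J_0^*\) is smooth on \(P_\alpha/H\), so the image of \(\divv(f_E)\) in \(J_0^*\) has codimension at most one. The open \(B\)-orbit of \(J^*\) misses at most one point of a general fibre of \(J^*\to J_0^*\). So at most one \(g_i\) involves \(h\), and it has the form \(uh+u'\) with \(u,u'\in\CC[J_0]\) coprime. It follows that \(\prod g_i\) has normal crossings at the generic point of \(\pi(\divv(f_E))\). Logarithmic forms pull back to logarithmic forms, so \(s_E\le\mu_E+1=2\).
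\end{proof}

\begin{cor}\label{few}
\leavevmode
\begin{enumerate}
\item All but at most \(3\pt\) of the \(f_D\) lie in \(\CC[J]\).
\item If \(a_i\) is supported on \(F\), then \(\deg g_i\le2\pt\).
\item The image under \(\pi\) of a prime divisor has codimension at most \(\pt+1\).
\item If \(\pt<1\), then \(\pt=0\) and \(c(Z)=0\).
\end{enumerate}
\end{cor}

\begin{proof}
At most \(\sum_Fs_E\le2\pt\) rows meet \(F\), and every \(D\notin F\) outside these rows has \(f_D=g_i\) for some \(i\). This gives (1). For (2), use \(v(a_i)\le\sum_Fs_Ev(E)\). In (3), the order of the Jacobian along the divisor is at least the corank of \(d\pi\), which is at least the codimension minus one. In (4), take an optimal basis. Then \(\mu=0\), so \(J\) is \(G\)-stable, and \(\CC[J]=R\) by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
Take an optimal basis. The numbers \(v(a_i)\) are integers, so the denominator of \(\pt=v(\mu)\) divides \(\det\mathbf a\). Moreover
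\[
|\det\mathbf a|\le\prod_{E\in F}2\mu_E\le2^{|\mu|}\le2^{\lfloor\pt\rfloor}.
\]
In particular there are at most \((t+1)4^t\) values in \([0,t]\).

Suppose that \(1\le\pt<3\), so \(|\mu|\le2\). If all \(\mu_E\le1\), then the block of \(\mathbf a\) on \(F\) has size at most \(2\) and column sums at most \(2\). Twice its inverse is then integral, and \(2\pt\in\ZZ\). If \(\mu=2E\), then \(v(E)\in[1,\frac32)\) has denominator at most \(4\), so \(\pt\in\{2,\frac52,\frac83\}\). Example~\ref{ex:det} realises the listed values and gives the exponential lower bound.
\end{proof}

\section{Cox cones without stars}\label{sec:nostars}

A \emph{star} is an element of \(\Delta\) moved by at least nine simple roots. In this section \(Z\) has no stars, and \(r\ge\pt\) is a real number exceeding a sufficiently large absolute constant. The constants implied by \(\lesssim\) and \(O(\cdot)\) are absolute.

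\begin{prop}\label{nostars}
We have \(\log(1+c(Z))\lesssim r^{9/10}\log r\).
\end{prop}

This will follow from Propositions~\ref{short} and~\ref{huge}.

\subsection{Preliminaries on representations}

Put \(\|\lambda\|=\sum_i\langle\lambda,\rho_i^\vee\rangle/n_i\). The sum runs over the simple factors of \(G\), with ranks \(n_i\) and half sums of positive coroots \(\rho_i^\vee\). This linear form is non-negative on dominant weights and on \(\T\).

Below, \(G_0\) is a classical simple factor of rank \(n\), with Borel subgroup \(B_0\) and standard module \(\CC^\nu\). We say that \(G_0\) \emph{acts on \(D\)} if it acts non-trivially on \(V_D\). Write a dominant weight \(\lambda\) of \(G_0\) in the usual coordinates. Its \emph{length} \(\ell(\lambda)\) is the number of non-zero coordinates in types \(B,C,D\), and the number of coordinates different from the most frequent one in type \(A\). Counting roots gives
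\begin{equation}\label{flag}
\dim G_0/(G_0\cap P_\lambda)\gtrsim n\,\ell(\lambda).
\end{equation}
If \(V(\lambda'')\subseteq V(\lambda)\otimes V(\lambda')\), then \(\ell(\lambda'')\le\ell(\lambda)+\ell(\lambda')\). Indeed, in the compact Lie algebra \(\lambda''\) is a sum of conjugates of \(\lambda\) and \(\lambda'\), and the rank of matrices is subadditive.

As there are no stars, at most eight factors act on any \(D\in\Delta\). The contribution of \(G_0\) to \(\|D\|\) is comparable to \(\ell(D)\), and exceptional factors contribute \(O(1)\). If all factors acting on \(D\) have rank at most \(n'\), then the dimensions of the fundamental modules give
\begin{equation}\label{dimension}
\log\dim V_D\lesssim\|D\|\log(1+n').
\end{equation}

The next lemma adapts the usual derivation of an isoperimetric inequality from a spectral gap.

\begin{lemma}\label{iso}
Let \(J\) be a \(B\)-stable subspace of a simple module \(V\), with set of weights \(\mathcal U\). Then \(\min(\dim J,\codim J)\le8\|\wt J\|\), and \(|s_\beta\mathcal U\setminus\mathcal U|\le\langle\wt J,\beta^\vee\rangle\) for each positive root \(\beta\).
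\end{lemma}

\begin{proof}
Let \(\Pi\) be the orthogonal projection onto \(J\), and let \((e,h,e^*)\) be the \(\mathfrak{sl}_2\)-triple of \(\beta\). Since \(eJ\subseteq J\), in the Hilbert--Schmidt norm we have
\[
\langle\wt J,\beta^\vee\rangle=\operatorname{tr}(\Pi h)=|e^*\Pi|^2-|\Pi e^*\Pi|^2=|[e^*,\Pi]|^2=|[e,\Pi]|^2.
\]
Let \(C_i\) be the Casimir operator of the \(i\)th factor on \(\operatorname{End}V\), with long roots of square length \(2\). As \(\Pi\) has weight zero, summing over \(\beta\) gives \((C_i\Pi,\Pi)\le4\langle\wt J,\rho_i^\vee\rangle\). The non-zero eigenvalues of \(C_i\) are at least \(n_i\), and the common kernel of the \(C_i\) consists of the scalars. Hence \(4\|\wt J\|\ge\dim J\cdot\codim J/\dim V\).

For the second claim, let \(j_\chi\) be the multiplicity of \(\chi\) in \(J\). Then \(\langle\wt J,\beta^\vee\rangle\) is the sum of \(\langle\chi,\beta^\vee\rangle(j_\chi-j_{s_\beta\chi})\) over the \(\chi\) with \(\langle\chi,\beta^\vee\rangle>0\). Every term is non-negative because \(eJ\subseteq J\).
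\end{proof}

\begin{lemma}\label{types}
Let \(V=V_0\otimes V'\) be a simple module, where \(V_0\) is a non-trivial simple \(G_0\)-module and \(G_0\) acts trivially on \(V'\). Suppose that \(V^*\) has a \(B\)-orbit of codimension at most \(e\). For \(j\le\min(\dim V_0,\dim V')\),
\begin{equation}\label{count}
j\dim V_0-\tbinom{j+1}2\le\dim B_0+e.
\end{equation}
If \(n\) is large and \(e\le n^2/100\), then up to a diagram automorphism one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item \(G_0=\SL_\nu\) and \(V_0=\CC^\nu\);
\item \(G_0=\SL_\nu\), \(V_0\) is \(S^2\CC^\nu\) or \(\bigwedge^2\CC^\nu\), and \(\dim V'=1\);
\item \(G_0\) has type \(B\), \(C\) or \(D\), \(V_0=\CC^\nu\), and \(\dim V'\le3+2\sqrt e\).
\end{enumerate}
\end{lemma}

\begin{proof}
General \(B\)-orbits have codimension at most \(e\) in \(V^*\), and so in any variety which it dominates equivariantly. Taking the image of a \(B\)-stable flag in \(V'\) maps \(V^*\) dominantly to the variety of flags of dimensions \(1,\dots,j\) in \(V_0^*\). There \(B\) acts through \(B_0\), which gives \eqref{count}.

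The case \(j=1\) and the well-known list of small modules leave only the stated \(V_0\). The case \(j=2\) gives \(\dim V'=1\) in (b). In (c), \eqref{count} first gives \(k\coloneqq\dim V'\le\nu/2\). Pull back the \(B_0\)-stable flag and the bilinear form to \(V'\). This is a dominant \(B_0\)-invariant map to the variety of pairs of a full flag and a form on \(V'\). Hence \(2\binom k2-\binom{k+1}2\le e\).
\end{proof}

In cases (a)--(c) we view the elements of \(V^*\) as matrices.

\begin{lemma}\label{symmetric}
Suppose that \(G_0=\SL_\nu\), that \(V_A=S^2\CC^\nu\) as a \(\Gs\)-module, and that \(z_A\) has rank greater than \(j\) for general \(z\in Z\). If \(\alpha_j\) moves \(D\), then \(\langle D,\alpha_j^\vee\rangle=2\).
\end{lemma}

\begin{proof}
For \(j=1\) this follows from (L1). The leading principal minors \(p_i\) satisfy \(p_{j-1}p_{j+1}\in\langle Gp_j\rangle^2\), so \(\alpha_j\in\T\). By induction \(\alpha_{j-1}^\vee\) is even on \(\ZZ^\Delta\), so \(\alpha_j\notin\Sigma\). Now use (L1) and (L2).
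\end{proof}

\subsection{Generators have small weights}

\begin{lemma}\label{norm}
We have \(\|D\|\lesssim\sqrt r\,v(D)\) for all \(D\in\Delta\) and \(v\in\mathcal P\).
\end{lemma}

\begin{proof}
Let \(l\) be the largest value of \(\|D\|\) on the \(\Sigma\)-maximal elements of \(\Delta\). For any \(E\in\Delta\), choose a \(\Sigma\)-maximal \(b\in E+\T\). Then \(\|E\|\le\|b\|\le l\,v(b)\le l\,v(E)\). So it suffices to rule out \(l\ge C\sqrt r\) for a large constant \(C\).

Let \(D\) attain \(l\), and choose \(G_0\) with \(n\ge\ell(D)\gtrsim l\). Call a Weyl group element of \(G_0\) short if it is a product of at most six reflections. The weight \(D\) has \(\gtrsim n^6\) images under short elements. Indeed, it is constant on an interval \(I\) of \(\gtrsim n\) coordinates. If six coordinates have another value, exchange them with any six in \(I\). Otherwise the type is \(B\), \(C\) or \(D\) and the constant is non-zero, and we change any twelve signs in \(I\).

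A basis adapted to \(D\) has \(D\in\Delta_1\), by maximality. Order it with \(D\) first. Then \(\|\wt J_D\|\le\|\mu\|\le lr\), so by Lemma~\ref{iso} the dimension or the codimension of \(J_D\) is at most \(8lr\le n^3\). The image of \(Z_0\) in \(V_D^*\) contains a \(B\)-orbit of dimension \(\dim J_D\). Thus \eqref{count} with \(j=1\) excludes the second case, and the set \(\mathcal U\) of weights of \(J_D\) has at most \(n^3\) elements.

Since \(J_D\supseteq\mathfrak gf_D\), by \eqref{flag} the set \(\mathcal U\) contains \(\gtrsim C^2r\) weights \(D-\beta\), with \(\beta\) a root of \(G_0\). As \(\langle\mu,\beta^\vee\rangle\lesssim r\), Lemma~\ref{iso} gives \(|w\mathcal U\setminus\mathcal U|\lesssim r\) for short \(w\). So every \(wD\) differs from an element of \(\mathcal U\) by a root of \(G_0\). This yields \(n^6\lesssim n^3\cdot n^2\), a contradiction.
\end{proof}

By Lemmas~\ref{iso} and~\ref{norm}, there is \(\epsilon=Cr^{3/2}\), with \(C\ge1\) absolute, such that every ordered basis satisfies
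\begin{equation}\label{dichotomy}
\sum_{D\in\Delta_1}\min(\dim J_D,\codim J_D)\le\epsilon.
\end{equation}
Let \(\Phi\) be the set of predecessors of \(D\). Call \(D\) \emph{small over \(\Phi\)} if \(\dim J_D\le\epsilon\), and \emph{full over \(\Phi\)} if \(\codim J_D\le\epsilon\). If \(D\) is full over some set, then Lemma~\ref{types} applies to \(V_D\) with \(e=\epsilon\).

We need a way to recognise redundant generators. Let \(L\) be the Levi subgroup of \(P_D\), and \(w_L\) the longest element of its Weyl group. By the local structure theorem \cite[Section~4]{Timashev}, the set \(\{f_D\ne0\}\subseteq Z\) is the product of the unipotent radical \(P_D^u\) and a closed \(L\)-stable subvariety \(Y\). The latter is \(L\)-spherical with \(\CC[Y]=R[f_D^{-1}]^{P_D^u}\). Let \(O\) be its closed orbit, and let \(\Delta'\) be the set of \(E\ne D\) with \(f_E|_O\neq0\). The weight monoid of \(O\) is \(\ZZ D+\NN^{\Delta'}\).

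\begin{lemma}\label{duality}
Let \(D\) be a generator moved by \(\alpha\). Then all but at most two \(E\in\Delta'\) are not moved by \(\alpha\) and satisfy \(\langle E,w_L\alpha^\vee\rangle\ge2\langle D,\alpha^\vee\rangle\).
\end{lemma}

\begin{proof}
The stabilisers on \(O\) are reductive, so the weight monoid of \(O\) is stable under \(-w_L\). Hence there is an involution \(E\mapsto E^*\) of \(\Delta'\) with \(-w_LE=E^*-j_ED\) for some \(j_E\in\ZZ\). The product of two dual simple submodules of \(\CC[O]\) contains the constants. Since \(\CC[Y]\) is multiplicity free, we get \(f_D^{j_E}\in V_EV_{E^*}\subseteq\mm^2\). Therefore \(j_E\ge2\). By (L1), \(\alpha\) moves at most one element of \(\Delta'\). If it moves neither \(E\) nor \(E^*\), pair the relation with \(\alpha^\vee\).
\end{proof}

\begin{prop}\label{short}
Every generator \(D\) satisfies \(\|D\|\le r^{9/10}\).
\end{prop}

\begin{proof}
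Suppose not, and choose \(G_0\) with \(n\ge\ell(D)\gtrsim r^{9/10}\). Then \(\epsilon\le n^2/100\). Take a basis adapted to \(D\). Among the elements of \(\Delta_1\) on which \(G_0\) acts, let \(\Psi\) consist of those of the forms (a)--(c) with \(e=\epsilon\), and let \(\Phi\) consist of the others. By (L1), \(|\Psi|\le8\). No element of \(\Phi\) can be full, so placing \(\Phi\) first in \eqref{dichotomy} gives \(\td(\Phi)\le\epsilon\).

By Lemma~\ref{products}, in \(R_0\) a power of \(f_D\) lies in a product of simple modules: one trivial for \(G_0\), one from \(\CC[W_\Phi]\), and one from \(\CC[V_A]\) for each \(A\in\Psi\). The module from \(\CC[W_\Phi]\) has length \(\lesssim\epsilon/n\lesssim r^{3/5}\) by \eqref{flag}. In case (c), the module from \(\CC[V_A]\) has length \(\lesssim r^{3/4}\). By subadditivity, \(G_0=\SL_\nu\), and for some \(A\in\Psi\) the module from \(\CC[V_A]\) has length \(\gtrsim r^{9/10}\).

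The same inclusions hold in \(R\), so this module does not vanish at a point \(z\in O\). Thus the matrix \(z_A\) has rank \(\gtrsim r^{9/10}\). Also \(\td(\{A\})>\epsilon\) by \eqref{flag}, so \(A\) is full over \(\emptyset\). In case (b), the matrix therefore has corank \(\lesssim r^{3/4}\) at a general point of \(Z_0\), and hence of \(Z\).

Choose \(\alpha=\alpha_k\) moving \(D\) with \(\min(k,\nu-k)\gtrsim r^{9/10}\). The group \(L\) divides \(\{1,\dots,\nu\}\) into at most nine blocks. The root \(w_L\alpha\) is the sum of \(\alpha\) and the simple roots of the two adjacent blocks. Some submatrix of \(z_A\) has rank at least \(20\), where we take the rows in one block \(I_1\), and in case (b) the columns in one block \(I_2\). For \(j\le10\), consider the \(j\times j\) minors of this submatrix. If it is a diagonal block of a skew matrix, use instead its Pfaffians of even size \(j\).

These functions span an \(L\)-module which is non-zero on \(O\). Hence there is \(E_j\in\Delta'\) moved by the \(j\)th simple root of \(I_1\). On the simple roots of \(L\cap G_0\), its weight is one of the following:
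\begin{itemize}
\item \(\omega_j(I_1)\);
\item \(2\omega_j(I_1)\), which occurs only for \(S^2\CC^\nu\);
\item \(\omega_j(I_1)+\omega_j(I_2)\), which occurs only in case (b) with \(I_1\ne I_2\).
\end{itemize}
The \(E_j\) are distinct, so among any five values of \(j\) there is one for which the conclusion of Lemma~\ref{duality} holds. This rules out the first possibility. It also rules out \(S^2\CC^\nu\), where \(\langle D,\alpha^\vee\rangle=2\) by Lemma~\ref{symmetric}. So \(V_A=\bigwedge^2\CC^\nu\), and \(I_1,I_2\) are the two blocks adjacent to \(\alpha\), say in this order. We may choose the parity of \(j\) so that \(E_j\) is moved by a root \(\alpha_{2h}\) of \(I_1\) and by \(\beta=\alpha_{k+j}\). Note that \(k+j-2h\ge20\).

Let \(f^{q_i}\) be the leading Pfaffian of size \(2i\), of \(\Gs\)-weight \(\omega_{2i}\). It is non-zero for \(2i\le k+20\), by the bound on the corank. Some \(E\) in the support of \(q_h\) has \(\Gs\)-weight \(\omega_{2h}\). So \(\alpha_{2h}\) moves both \(E\) and \(E_j\). By (L2), \(\beta\in\Sigma\) and \(\beta_E=\langle\beta,\alpha_{2h}^\vee\rangle-1=-1\).

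Put \(i=\lfloor(k+j)/2\rfloor\). The classical inclusion \(f^{q_{i-1}+q_{i+1}}\in V(q_i)^2\) shows that
\[
\delta\coloneqq2q_i-q_{i-1}-q_{i+1}=\alpha_{2i-1}+2\alpha_{2i}+\alpha_{2i+1}
\]
lies in \(\T\), and \(\delta_E=0\). Every spherical root \(\gamma\) occurring in \(\delta\) has \(\gamma_E\le0\) by (L2), hence \(\gamma_E=0\), hence \(\gamma\ne\beta\). By (L3) it has \(\langle\gamma,\beta^\vee\rangle\le0\). One of these roots contains \(\beta\) in its support, which contradicts (L4).
\end{proof}

\subsection{Factors of very large rank}

\begin{prop}\label{huge}
Fix an optimal basis, and let \(G_0\) have rank \(n\ge r^2\).
\begin{enumerate}
\item If \(G_0\) acts on \(D\in\Delta_1\), then \(D\) is full over every subset of \(\Delta_1\setminus\{D\}\).
\item Every generator on which \(G_0\) acts lies in \(\Delta_1\).
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (1)]
Note that \(\epsilon/n\) is as small as we wish. If \(G_0\) acts on \(D\in\Delta_1\), then \(\td(\{D\})\ge n\). So \(D\) is full over \(\emptyset\) and has one of the forms (a)--(c).

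Suppose that \(D\) is small over some set, and let \(\Phi\neq\emptyset\) be a minimal such set. Take \(D'\in\Phi\). Consider two orderings which begin with \(\Phi\setminus\{D'\}\), continue with \(D,D'\) and with \(D',D\) respectively, and otherwise agree. Their spaces \(J,J'\) differ only in \(V_D\) and \(V_{D'}\), and have the same dimension. Now \(D\) is full in \(J\) and small in \(J'\). So \(D'\) is small in \(J\) and full in \(J'\), and \(\dim V_{D'}=\dim V_D+O(\epsilon)\).

\emph{Claim.} The group \(G_0\) acts on exactly one \(D'\in\Phi\), and \(V_{D'}\cong V_D\) as \(G_0\)-modules.

It acts on at least one, since its non-trivial orbits have dimension greater than \(\epsilon\). In case (c) the claim follows from (L1), as both dimensions are multiples of \(\nu\).

Let \(G_0=\SL_\nu\). Extend each \(V_E\), \(E\in\Delta_1\), to \(\GL_\nu\) in the natural way, with scalars acting in degree \(e(E)\in\{0,\pm1,\pm2\}\). Extend \(e\) linearly to \(\QQ^\Delta\), with value zero on \(\Sigma_1\). For \(a\in\QQ^\Delta\), let \(\eta(a)\) be the coordinate number \(\lfloor\nu/2\rfloor\) of the \(\GL_\nu\)-weight which lifts \(a\) and has coordinate sum \(e(a)\).

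A dominant or antidominant weight with \(O(\epsilon)\) non-zero coordinates has middle coordinate zero. By Corollary~\ref{few}(2) and Proposition~\ref{matrix}, \(\eta\) therefore vanishes on \(\QQ^F\), for either ordering. By \eqref{degree}, the \(\GL_\nu\)-weights of \(\det J\) and \(\det J'\) then have the same middle coordinate. Small subspaces and quotients by full subspaces contribute zero to this coordinate. Hence \(e(D)\dim V_D=e(D')\dim V_{D'}\). The ratio of the dimensions is close to \(1\), so \(e(D)=e(D')\) and the dimensions are equal. Thus \(V_{D'}\cong V_D\) for every \(D'\in\Phi\), and (L1) gives the claim.

By (L1) again, \(V_D\) is not a symmetric square. Two cases remain.

\emph{Case 1: \(V_D\) and \(V_{D'}\) have the form (a) or (c), with at least two columns.} Order their columns \(x_1,x_2,\dots\) and \(x_1',x_2',\dots\) along \(B\)-stable flags, and consider minors in the top two rows. The minors \([x_1x_2]\) and \([x_1'x_2']\) are \(B\)-eigenvectors in \(R\). They are non-zero in \(R_0\), because two columns are proportional only in codimension \(\nu-1>\epsilon\). One of \([x_1x_1']\) and \([x_2x_1']\) is also a non-zero \(B\)-eigenvector in \(R_0\).

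We obtain three monomials \(f^a\) with \(v(a)=2\) and with \(G_0\)-weight \(\omega_2\). They are distinct, since their multidegrees are. By (L1), two of them share a factor \(f_E\) with \(E\) moved by \(\alpha_2\), and neither of these equals \(f_E\). So, after possibly exchanging \(D\) and \(D'\), the minor \([x_1x_2]\) has a non-constant \(G_0\)-invariant factor. Along its divisor in \(Z\), the columns \(x_1,x_2\) are proportional. For an ordering with \(D\) first, the image of this divisor in \(J^*\) has codimension at least \(\nu-1-\epsilon\). This contradicts Corollary~\ref{few}(3).

\emph{Case 2: both modules are \(\CC^\nu\), or both are \(\bigwedge^2\CC^\nu\).} Let \(z\in Z_0\) be general. The orbit of \(z_D\) under the stabiliser of \(z_{D'}\) in \(G_0\) has dimension at most \(\epsilon\). So every simple subgroup of this stabiliser of rank greater than \(\epsilon\) fixes \(z_D\). The common fixed space of these subgroups is \(\CC z_{D'}\). For a vector this is clear. For a skew matrix, whose rank exceeds \(\nu/2\), use the symplectic group of its image, extended by the identity on varying complements.

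Hence \(V_D=(f_D/f_{D'})V_{D'}\) in \(R_0\). Neither \(f_D/f_{D'}\) nor its inverse is regular on the normal variety \(Z_0\). So each of \(V_D,V_{D'}\) vanishes along a divisor. Lemma~\ref{thresholds}(1) gives \(d_D,d_{D'}\le1\), and then \(\td(\Delta_1\setminus\{D,D'\})\ge N-r-2\). So \(D\) is small over \(\Delta_1\setminus\{D,D'\}\). The claim, applied to a minimal subset, produces a third element with the same \(G_0\)-weight. This contradicts (L1).
\end{proof}

\begin{proof}[Proof of (2)]
We work in \(R_0\). Let \(\Phi\) be the set of elements of \(\Delta_1\) on which \(G_0\) acts, and let \(D\in\Delta\) be any element on which it acts. It suffices to show that \(f_D\in W_\Phi R_0\), for then \(D\in\Phi\) or \(f_D\in\mm^2\).

By Lemma~\ref{thresholds}(2), a \(\Sigma_1\)-maximal \(E\notin\Delta_1\) has \(\dim G/P_E<r\), so \(G_0\) does not act on it. Apply Lemma~\ref{products} to a \(\Sigma_1\)-maximal element of \(D+\cone(\Sigma_1)\). We find \(j>0\) and \(b\in\NN^\Phi\) with
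\begin{equation}\label{integral}
f_D^j\in R_0^{G_0}\cdot\prod_{E\in\Phi}V_E^{b_E}.
\end{equation}

\emph{Case 1: all elements of \(\Phi\) have the form (a) or (c).} Let \(\mathfrak a\) be the ideal generated by the space of \(G_0\)-highest weight vectors in \(W_\Phi\), and let \(h\) be the dimension of this space. Consider the first coordinate of a weight, minus the last coordinate in type \(A\). This function is positive on \(D\), and on \(W_\Phi\) it is positive only on that space. So \(f_D\in\sqrt{\mathfrak a}\) by \eqref{integral}. We show that \(\mathfrak a\) is radical.

For \(E\in\Phi\), part (1) and Lemma~\ref{thresholds}(1) give
\[
d_E\ge N-r-\td(\Delta_1\setminus\{E\})\ge\dim V_E-\epsilon-r.
\]
Hence \(\lct(W_\Phi R_0)\ge\dim W_\Phi-O(\epsilon)\). The space \(W_\Phi\) is the direct sum of at least \(n\) Weyl translates of the generating space of \(\mathfrak a\), together with a zero weight space of dimension \(h\) in type \(B\). Takagi's summation formula \cite[Theorem~3.2]{Takagi} implies \(\lct(\mathfrak a'+\mathfrak a'')\le\lct(\mathfrak a')+\lct(\mathfrak a'')\) on a \(\QQ\)-Gorenstein klt germ. We apply it at the vertex, where the thresholds of homogeneous ideals are attained, and obtain
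\[
\lct(\mathfrak a)\ge h-O(\epsilon/n)>h-\tfrac12.
\]

So every minimal prime \(\mathfrak p\) of \(\mathfrak a\) has height \(h\). Localise at \(\mathfrak p\). The multiplier ideal \(\mathcal J(\mathfrak p^{h-1})\) is trivial. By Skoda's theorem \cite[Section~9.6]{Lazarsfeld}, \(\mathfrak p\subseteq\mathcal J(\mathfrak p^h)\) lies in a reduction of \(\mathfrak p\) with \(h\) generators. Thus the local ring is regular. If \(\mathfrak a\neq\mathfrak p\) there, then \(\mathfrak a\subseteq(x_1,\dots,x_{h-1},x_h^2)\) for suitable parameters, and this ideal has threshold \(h-\frac12\). Therefore \(R_0/\mathfrak a\) is generically reduced. It is Cohen--Macaulay, so it is reduced.

\emph{Case 2: some \(A\in\Phi\) has the form (b).} By (1) and \eqref{dichotomy}, \(W_\Phi^*\) has a \(B\)-orbit of codimension at most \(\epsilon\). The proof of \eqref{count} applies to a direct sum, with the left-hand sides added. As \(\dim B_0=\binom{\nu+1}2-1\), up to duality the \(\Gs\)-module \(W_\Phi\) is one of
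\[
S^2\CC^\nu,\qquad\textstyle\bigwedge^2\CC^\nu,\qquad\bigwedge^2\CC^\nu\oplus\CC^\nu,\qquad\bigwedge^2\CC^\nu\oplus(\CC^\nu)^*.
\]
In each case \(\Sym W_\Phi\) is multiplicity free in every multidegree. Its \(U\)-invariants are generated by the leading principal minors in the first case, and by elements of zero or fundamental weight in the others \cite[Section~5]{Knop}. By \eqref{integral} and unique factorisation in \(R_0^U\), one of these elements is a power of \(f_D\). In the last three cases it equals \(f_D\), and we are done.

In the first case, \(f_D\) or \(f_D^2\) is the minor of size \(i\), where \(\alpha_i\) moves \(D\). In particular \(v(D)\ge i/2\). This holds for every \(D\) on which \(G_0\) acts. So \(\mu\), and hence \(\wt J_A\), involves only the first \(2r\) fundamental weights of \(G_0\). On the other hand \(\codim J_A\le\epsilon\), so \(\wt J_A\) involves only the last \(2\epsilon\) of them. Therefore \(\wt J_A=0\) and \(J_A=V_A\). The general matrix \(z_A\) is then invertible, and by Lemma~\ref{symmetric} the minor equals \(f_D\).
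\end{proof}

\begin{proof}[Proof of Proposition~\ref{nostars}]
For an optimal ordered basis,
\[
c(Z)=\sum_{D\in\Delta_1}\codim J_D+\sum_{D\notin\Delta_1\text{ generator}}\dim V_D.
\]
A generator with \(f_D\in\CC[J]\) has \(f_D\in J\). So by Corollary~\ref{few}(1) and \eqref{dichotomy}, at most \(3r+\epsilon\) terms are non-zero. If a factor of rank at least \(r^2\) acts on \(D\), then its term is at most \(\epsilon\), by Proposition~\ref{huge}. Otherwise \(\log\dim V_D\lesssim r^{9/10}\log r\), by Proposition~\ref{short} and \eqref{dimension}.
\end{proof}

\section{The inequality in Theorem~\ref{main}}\label{sec:stars}

Now let \(Z\) be any Cox cone, and let \(E\) be a star, moved by \(\alpha_1,\dots,\alpha_s\). By (L2), each \(\alpha_i\) is a spherical root and moves one further element \(D_i\). For \(j\ne i\) we have \((\alpha_j)_{D_i}=\langle\alpha_j,\alpha_i^\vee\rangle-1\le-1\). In particular the \(D_i\) are distinct.

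Let \(\gamma\) be any other spherical root. Then \(\gamma_E\le0\) and \(\gamma_E+\gamma_{D_i}=\langle\gamma,\alpha_i^\vee\rangle\), and \(\gamma_{D_i}>0\) for at most two \(i\). If \(\gamma_E<0\), then \(\gamma\) would pair negatively with seven simple coroots. So (L3) gives
\begin{equation}\label{others}
\gamma_E=0,\qquad\gamma_{D_i}=\langle\gamma,\alpha_i^\vee\rangle\le0.
\end{equation}
In particular \(D_i\) is moved only by \(\alpha_i\). Call a simple factor \emph{saturated} if all its simple roots move \(E\). By \eqref{others}, the support of \(\gamma\) avoids saturated factors. So \(\gamma_{D_i}=0\) whenever \(\alpha_i\) belongs to one.

\begin{prop}\label{star}
Put \(R^\flat=\bigoplus_{a_E=0}V(a)\) and \(k=\lfloor\pt\rfloor\).
\begin{enumerate}
\item The variety \(Z^\flat=\Spec R^\flat\) is a Cox cone, with \(\pt(Z^\flat)\le\pt-s\) and \(c(Z)\le c(Z^\flat)+\dim V_E-1\).
\item Either \(\dim V_E\le0.99\cdot2^k\), or all factors acting on \(E\) are saturated, \(\dim G/P_E=k\) and \(\dim V_E=2^k\).
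\end{enumerate}
\end{prop}

\begin{proof}
Take an optimal basis. By \eqref{others} we have \(d_E\ge m_E>0\), so \(v(E)=1\). For \(i\neq j\) this gives \(v(\alpha_i+\alpha_j)\le2-2(s-2)<0\). So we may assume that \(\alpha_2,\dots,\alpha_s\notin\Sigma_1\). Write \(d=m+t\alpha_1+\vartheta\), where \(\vartheta\) involves no \(\alpha_i\). Then
\[
d_E=1+t,\qquad0\le d_{D_i}\le1-t\quad(i\ge2).
\]

(1) The linear form \(a\mapsto-a_E\) is an invariant valuation, and \(R^\flat\) is the subring on which it is non-negative. Its \(U\)-invariants form a polynomial ring, so \(Z^\flat\) is spherical and satisfies (C1) and (C3). It inherits (C2), because \(R^\flat/f_DR^\flat\) embeds in \(R/f_DR\) for \(D\ne E\). By Lemma~\ref{products}, its spherical roots are those of \(Z\) other than the \(\alpha_i\). The parabolic subgroup \(\bigcap P_D\) is unchanged. Hence \(\dim Z^\flat=N-1\) and \(m^\flat=m-E+\sum D_i\).

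The vector \(m^\flat+\vartheta=d-t\alpha_1-E+\sum D_i\) is non-negative, as \(t\le1\). Its coordinate sum is at least \(|d|+s-1\), as \(|\alpha_1|\le0\). This proves the bound on \(\pt(Z^\flat)\). Every generator \(D\ne E\) of \(R\) is a generator of \(R^\flat\), which proves the bound on \(c(Z)\).

(2) Put \(e=\dim G/P_E\). Let \(\sigma\in\T\) have coefficients \(t_j\) at the \(\alpha_j\). If \(\sigma_{D_j}\ge0\), then \(2t_j\ge\sum_it_i\). If this holds for three indices \(j\), then all \(t_i\) vanish. Moreover no non-zero \(\sigma\in\T\) is non-negative, by (C3). It follows that \(E\) is \(\Sigma\)-maximal, and so is \(E+D_i\) whenever \(\alpha_i\) lies in a saturated factor. Lemma~\ref{thresholds}(2) gives \(e\le k+1\) in general, and \(e\le k\) if some \(\alpha_i\) with \(i\ge2\) lies in a saturated factor.

By Weyl's formula, \(\dim V_E\) is a product of \(e\) factors, each at most \(2\). If all simple factors acting on \(E\) are saturated, then \(\dim V_E=2^e\), and we are done. Otherwise, join each \(\alpha_i\) in a non-saturated factor to a nearest simple root which does not move \(E\). If this path has \(h\) vertices, then the sum of its coroots contributes the factor \(2-\frac1h\). Thus \(\dim V_E\le\frac34\cdot2^e\), which suffices if \(e\le k\). If \(e=k+1\), there are at least eight such paths. The four shortest have at most \(2,3,4,5\) vertices, so
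\[
\dim V_E\le\tfrac34\cdot\tfrac56\cdot\tfrac78\cdot\tfrac9{10}\cdot2^{k+1}<0.99\cdot2^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(S(Z)\) be the sum of \(\dim V_E\) over the stars of a Cox cone \(Z\). We claim that \(S(Z)\le2^{\lfloor\pt\rfloor}\), and that \(S(Z)\le2^{\lfloor\pt\rfloor-8}\) if there are at least two stars. For one star, this is Proposition~\ref{star}(2). If \(E\ne E'\) are stars, then by Proposition~\ref{star}(1) and induction, the sum without \(E\) and the sum without \(E'\) are both at most \(2^{\lfloor\pt\rfloor-9}\). This proves the claim.

Now let \(\pt<k+1\) with \(k\) large. Removing all stars and applying Proposition~\ref{nostars} gives
\[
c(Z)\le S(Z)+\exp\bigl(O(k^{9/10}\log k)\bigr).
\]
If \(S(Z)\le0.99\cdot2^k\), we are done. Otherwise \(\lfloor\pt\rfloor=k\), there is exactly one star \(E\), and the second alternative of Proposition~\ref{star}(2) holds. Let \(G_1\) be the product of the simple factors acting on \(E\). It has rank \(s\), and its flag variety \(G_1/B_1\) has dimension \(k\).

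In \(Z^\flat\), the group \(G_1\) acts only on the \(D_i\), whose \(\Gs\)-weights are its fundamental weights. All spherical roots of \(Z^\flat\) have coordinate zero at the \(D_i\). Hence \(Z^\flat\) is a product \(Z'\times Z''\) of Cox cones, where \(Z'\) is the spectrum of the Cox ring of \(G_1/B_1\). The program \eqref{LP} splits accordingly, and \(\pt(Z')=(k+s)-2s\). Therefore
\[
\pt(Z'')=\pt(Z^\flat)-(k-s)\le\pt-k<1,
\]
and \(c(Z'')=0\) by Corollary~\ref{few}(4). We conclude that
\[
c(Z)\le c(G_1/B_1)+2^k-1\le2^k-1+\varphi(k).
\]
Equality is attained in Example~\ref{ex:star}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[The extremal varieties]\label{ex:star}
Let \(G\) be semisimple of rank \(s\), with \(\dim G/B=k\ge2\). Then \(s\ge2\). Let \(\Sigma\) be the set of all simple roots. Let each \(\alpha\) move a common color \(E\) and a further color \(D_\alpha\), with
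\[
\langle\rho(E),\beta\rangle=1,\qquad\langle\rho(D_\alpha),\beta\rangle=\langle\beta,\alpha^\vee\rangle-1\qquad(\beta\in\Sigma).
\]
These data satisfy Luna's axioms, so they define a wonderful variety \(X\) \cite{BP}. It is smooth and projective, with one \(G\)-invariant prime divisor \(X_\beta\) for each \(\beta\in\Sigma\). Thus \(|\Delta|=2s+1\), \(N=|\Delta|+k\), and all \(m_D\) equal \(1\). In \(\QQ^\Delta\) we have
\[
\beta=E+\sum_\alpha\bigl(\langle\beta,\alpha^\vee\rangle-1\bigr)D_\alpha-X_\beta,
\]
so \(|\beta|\le0\). Hence the linear form \(a\mapsto|a|\) lies in \(\mathcal P\). It follows that \(\pt(X)=k\), and that every element of \(\Delta\) is a generator. As \(\dim V_E=2^k\),
\[
c(X)=2^k+\sum_\omega\dim V(\omega)+s-N=2^k-1+c(G/B).
\]
Choosing \(G\) with \(c(G/B)=\varphi(k)\) gives equality in Theorem~\ref{main}.
\end{example}

\begin{example}[Fractional values]\label{ex:det}
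Let \(A_1,\dots,A_k\) be generic square matrices of sizes \(n_i\ge2\). Let \(\mathbf b\) be an invertible \(k\times k\) matrix over \(\NN\) with rows \(b_i\), and put
\[
R=\CC[A_1,\dots,A_k,x_1,\dots,x_k]/(\det A_i-x^{b_i}\mid i=1,\dots,k).
\]
The \(x_j\) are prime, so \(R\) is factorial by Nagata's criterion. Its spectrum is a Cox cone for the product of \(\prod(\SL_{n_i}\times\SL_{n_i})\) and a torus. Adjoining two variables of degree one and taking \(\operatorname{Proj}\) gives a projective spherical variety with the same value of \(\pt\).

The \(f_D\) are the \(x_j\), with \(m_D=1\), and the proper leading principal minors, with \(m_D=2\). A linear form is an invariant valuation exactly when its values on the minors of each \(A_i\), of sizes \(0,\dots,n_i\), form a convex sequence. So each \(v\in\mathcal P\) is at least \(j\) on a minor of size \(j\). Suppose that \(\mathbf b^{-1}(n_i)\) has all entries at least \(1\), and that \((t_i)=(\mathbf b^{\top})^{-1}(1,\dots,1)\) is non-negative. Then the minimum in \eqref{LP} is attained when all these bounds are equalities, and
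\[
\pt=\sum_in_i(1-t_i).
\]

The hypersurfaces \(\det A=x^2\) of sizes \(2,3,4,5\) give \(1,\frac32,2,\frac52\). The hypersurface \(\det A=x^3\) of size \(4\) gives \(\frac83\).

Finally, take the equations \(\det A_1=x_1^2\) and \(\det A_i=x_{i-1}x_i^2\) for \(i\ge2\), with \(n_i\in\{5,6\}\). The entries of \(\mathbf b^{-1}(n_i)\) lie in \([1,3]\). We have \(t_k=\frac12\) and \(t_i=\frac12(1-t_{i+1})\), so \(t_i\in[\frac14,\frac12]\) has denominator exactly \(2^{k+1-i}\). The choices of the \(n_i\) therefore give \(2^k\) distinct values of \(\pt\) in \([0,\frac92k]\). This completes the proof of Theorem~\ref{values}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Stanley} R.~P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978).

\bibitem{Brion97} M.~Brion, \emph{Curves and divisors in spherical varieties}, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997.

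\bibitem{Knop} F.~Knop, \emph{Some remarks on multiplicity free spaces}, in: Representation theories and algebraic geometry, Kluwer, 1998.

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Takagi} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006).

\bibitem{Brion07} M.~Brion, \emph{The total coordinate ring of a wonderful variety}, J. Algebra \textbf{313} (2007).

\bibitem{Timashev} D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge Univ. Press, 2015.

\bibitem{GH15} G.~Gagliardi and J.~Hofscheier, \emph{The generalized Mukai conjecture for symmetric varieties}, arXiv:1412.6084.

\bibitem{BGM} P.~Bravi, J.~Gandini and A.~Maffei, \emph{Projective normality of model varieties and related results}, Represent. Theory \textbf{20} (2016).

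\bibitem{BP} P.~Bravi and G.~Pezzini, \emph{Primitive wonderful varieties}, Math. Z. \textbf{282} (2016).

\bibitem{Gagliardi} G.~Gagliardi, \emph{Luna-Vust invariants of Cox rings and skeletons of spherical varieties}, arXiv:1608.08151.

\bibitem{BMSZ} M.~Brown, J.~McKernan, R.~Svaldi and H.~Zong, \emph{A geometric characterization of toric varieties}, Duke Math. J. \textbf{167} (2018).

\bibitem{ELY} J.~Enwright, J.~Li and J.~I. Y\'a\~nez, \emph{Complexity one varieties are cluster type}, arXiv:2504.17369.

\bibitem{GHP25} G.~Gagliardi, J.~Hofscheier and H.~Pearson, \emph{The generalised Mukai conjecture for spherical varieties}, arXiv:2502.21155.

\bibitem{GHP26} G.~Gagliardi, J.~Hofscheier and H.~Pearson, \emph{Toricness and smoothness criteria for spherical varieties}, arXiv:2601.06376.

\bibitem{Moraga} J.~Moraga, \emph{Optimal complements of Fano varieties}, arXiv:2612.43297.

\end{thebibliography}

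\end{document}
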